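\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\si}{{\mathcal S}}
\newcommand{\alt}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\sq}{{\rm Sq}^1}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Nm}{{\rm Nm}}

\title{Integral cohomology rings of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral cohomology ring of every alternating group, extending the mod-two calculation of Giusti and Sinha. At the prime two we give additive generators, a complete set of relations and formulae for all cup products. We deduce a generating function for the number of cyclic summands of each order in each degree. The main technique is to expand a cup product over pairs of set partitions, and to show that the total contribution of the connected pairs is determined by its reduction mod two.
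\end{abstract}

\maketitle

\section{Introduction}

Giusti and Sinha \cite{GS} presented the mod-two cohomology of all alternating groups $\alt_n$ as an almost Hopf semi-ring, and showed that elementary abelian subgroups detect it. We pass from mod-two to integer coefficients. Our main result, Theorem~\ref{T:main}, gives additive generators and relations for $H^*(\alt_n;\Z_{(2)})$, together with the cup product, for every $n$ and in every degree. Theorem~\ref{T:torsion} extracts the isomorphism types of the groups. Odd primes are much simpler, and we treat them in an appendix for completeness.

The work which has followed \cite{GS} uses field coefficients. Guerra, Salvatore and Sinha \cite{GuSS} and Bernard \cite{Ber} treat symmetric groups with sign coefficients, and thus alternating groups at odd primes. Guerra and Jana \cite{GJ} calculate the mod-two cohomology of alternating subgroups of Coxeter groups of type $B$, and Hunter and Sinha \cite{HS} calculate the quotient of $H^*(\alt_n;\F_2)$ by its negligible ideal. For symmetric groups the additive integral calculation is classical \cite{CLM, Mann}, and Thomas \cite{Th} found the integral ring of $\si_4$. We know of no earlier determination of the two-primary integral cohomology of general alternating groups, even as abelian groups.

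Elementary abelian subgroups cannot detect integral cohomology, since they do not see twice any class of positive degree. We therefore work with maps from small cochain complexes to the cochains of a group, in the manner of Cartan \cite{Car}, and propagate them by transfers of Evens norms \cite{Ev}. This is a cochain-level version of the divided powers of \cite{GuSS}. A cup product of two of the resulting classes is a sum over pairs of set partitions, and is the exponential of the sum over connected pairs. The key step, Theorem~\ref{T:connected}, is that the connected sum factors through a specific complex whose cohomology has exponent two. It can then be read off from Dickson algebras.

As in \cite{GS} there are neutral generators, which are restricted from symmetric groups, and charged ones. The irregular behavior of $\alt_4$ is again the main difficulty. Additively, it lowers one family of summands from order four to order two. Multiplicatively, it makes products of charged classes land on neutral classes of high order. For example, in Section~\ref{S:torsion} we square a charged class of order four on $\alt_8$, and the result contains four times a class of order eight.

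The mod-two ring of \cite{GS} is an input to our presentation, where it accounts for the classes of order two. We do not attempt to find minimal sets of ring generators.

Sections~\ref{S:partitions} and~\ref{S:input} set up our technique and recall the results we use. We construct generators in Section~\ref{S:generators} and analyze connected pairs in Section~\ref{S:connected}. The last two sections contain the presentation and its consequences.

Until the appendix, $\Z$ denotes the integers localized at two. We write $H^*(G)$ for mod-two cohomology and $\beta: H^*(G)\to H^{*+1}(G;\Z)$ for the Bockstein. A bar denotes reduction mod two, and $\tau$ denotes conjugation by an odd permutation. For $n$ even, restriction from $\alt_{n+1}$ to $\alt_n$ is an isomorphism mod two \cite[Section 2]{GS}, and hence two-locally. So we consider $\alt_n$ only for even $n\geq 2$.

\section{Divided powers and sums over partitions}\label{S:partitions}

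\subsection{Classes indexed by complexes}

By a complex we mean a non-negatively graded cochain complex $X$ of finitely generated free $\Z$-modules whose differential $\delta$ is divisible by two. Its reduction $\bar X$ carries the operator $\sq=\delta/2$. We call $X$ \emph{elementary} if it is a sum of complexes $\Z\xrightarrow{2}\Z$. The tensor product of an elementary complex with any complex is elementary.

\begin{definition}
An \emph{$X$-class} on a finite group $G$ is a morphism $\phi:X\to\Z$ in the derived category of $\Z G$-modules, where $G$ acts trivially on $X$. Equivalently, it is a homotopy class of chain maps $X\to C^*(G;\Z)$.
\end{definition}

An $X$-class induces maps $H^*(X)\to H^*(G;\Z)$ and $\bar\phi:\bar X\to H^*(G)$. Classes can be restricted, transferred and multiplied. A linear map $u:\bar X\to H^{*-1}(G)$ is the same as a morphism $X\to\F_2[-1]$, and so defines an $X$-class $\beta u$.

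\begin{lemma}\label{L:basic}
\begin{enumerate}
\item We have $2\phi=0$ if and only if $\phi=\beta u$ for some $u$.
\item If $\phi$ vanishes on the kernel of a non-zero $t\in H^1(G)$, then $\phi=\beta u$ with $tu=\bar\phi$.
\item If $f$ is an $M$-class and $u$ takes values in the image of $\bar f$, then $\beta u$ factors through $f$.
\item Let $M$ be elementary. Reduction identifies $M$-classes on $G$ with $\sq$-linear maps $\bar M\to H^*(G)$. It also identifies homotopy classes of chain maps $X\to M$ with $\sq$-linear maps $\bar X\to\bar M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (3) are exactness and naturality of the Bockstein sequence. In (2), $\phi$ is in the image of the connecting map of $\Z\to\Z[G/\ker t]\to\Z^t$, where $\Z^t$ is the sign module of $t$. Mod two this connecting map is multiplication by $t$. The augmentation maps this sequence to $\Z\xrightarrow{2}\Z\to\F_2$, which gives the claim.

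For (4) let $M$ have basis $v,\eta$ with $\delta v=2\eta$. A map out of $M$ is given, up to homotopy, by the mod-two cohomology class of the image of $v$. A chain map into $M$ is given by its $\eta$-coordinate, which is an arbitrary functional, and homotopies alter this by arbitrary multiples of two.
\end{proof}

\subsection{Sums over partitions}

Let $\Omega$ be a finite $G$-set. A conjugation-invariant family of $X$-classes $\phi_\omega$ on the stabilizers $G_\omega$ is the same as a morphism $X\to\Z[\Omega]$. We write $\sum_\omega\phi_\omega$ for its composite with the augmentation, which is a sum of transfers, one for each orbit. These sums commute with restriction and with products, and they can be iterated along maps of $G$-sets.

We also use tensor powers. A morphism $f$ between $\Z$-free complexes in the derived category of $G$ has a power $f^{\otimes r}$ in that of $G\wr\si_r$. This construction preserves composites and tensor products, and it yields the Evens norm $\Nm$ on cohomology classes \cite{Ev, May}. Since $\Z[\Omega]^{\otimes r}=\Z[\Omega^r]$, the power of a sum over $\Omega$ is the corresponding sum over $\Omega^r$.

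Let $\Gamma(M)=\bigoplus_m\Gamma^m(M)$, where $\Gamma^m(M)=(M^{\otimes m})^{\si_m}$ with Koszul signs. It has the shuffle product $\odot$ and the deconcatenation coproduct, and $\Gamma$ turns direct sums into tensor products. We write $z^{[m]}=z^{\otimes m}$ when $z$ has even degree or $m\leq 1$. If $\delta v=2\eta$ then
\begin{equation}\label{E:cartan}
\delta(v\odot\eta^{[m-1]})=2m\,\eta^{[m]} \quad\text{or}\quad \delta v^{[m]}=2\,\eta\odot v^{[m-1]},
\end{equation}
according as $\eta$ has even or odd degree. So if $M$ is elementary, multiplication by $2m$ on $\Gamma^m(M)$ is null-homotopic. If moreover $H^*(M)$ lies in odd degrees, then $\Gamma^m(M)$ is elementary for $m>0$.

An \emph{orientation} of a finite set is an ordering up to even permutations. If the blocks of a partition have even size, orientations of the blocks induce one of their union.

\begin{definition}
Let $M=\bigoplus_{j\geq1}M_j$ be a sum of complexes. We call $j$ the \emph{weight}, and grade $\Gamma(M)$ by total weight. Let $f$ consist of an $M_j$-class on $\si_j$ for each $j$. For a partition $P$ of $\{1,\dots,n\}$ define a class on the stabilizer of $P$ by
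$$f_P:\Gamma(M)_n\longrightarrow\bigotimes_{B\in P}M_{|B|}\xrightarrow{\ \otimes f\ }\Z,$$
where the first map takes a component of a symmetric tensor. Set $\Phi_f=\sum_Pf_P$, which is a $\Gamma(M)_n$-class on $\si_n$.

If the weights are even and $g$ consists of $M_j$-classes on $\alt_j$, define $g_P$ in the same way for partitions with oriented blocks. Let $\Phi^\alt_g$ be the class $\sum_Pg_P$ on $\alt_n$, the sum being over those $P$ which induce the standard orientation.
\end{definition}

\begin{proposition}\label{P:formal}
The following hold, the first two also for oriented partitions.
\begin{enumerate}
\item If $H$ preserves $P$, and $f$ vanishes on the stabilizer in $H$ of some block, acting on that block, then $f_P$ vanishes on $H$.
\item For $E$ elementary abelian, $\bar\Phi_f(\xi)|_E$ is a sum over $E$-invariant partitions with $E$-invariant labelings of their blocks by basis elements of $M$. Each term is the coefficient of the labeling in $\xi$ times the product, over orbits of blocks $B$, of the norms $\Nm_{E_B}^E\bar f(z_B)$ of the labels $z_B$.
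\item Extend a weight-preserving chain map $T:M'\to\Gamma(M)$ to the map of algebras $T:\Gamma(M')\to\Gamma(M)$. Then $\Phi_{\Phi_f\circ T}=\Phi_f\circ T$.
\item The transfer of $\Phi_g^\alt$ to $\si_n$ is $\Phi_{\tr\, g}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $H$ the morphism $\otimes f$ is a tensor product, over orbits of blocks, of morphisms tensor-induced from block stabilizers. This gives (1). It also gives (2), since mod-two transfers from proper subgroups of $E$ vanish. The left side of (3) is a sum over partitions $P$ equipped with a coarsening. The sum over the coarsenings of a fixed $P$ is $f_P$ composed with a sum of tensor products of copies of $T$, and this sum is the $P$-component of the algebra map. Both sides of (4) are the sum over all oriented partitions.
\end{proof}

For elementary abelian $U\subset V$, recall that $\Nm_U^V$ is the ring homomorphism sending a linear form on $U$ to the product of its extensions to $V$.

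\subsection{Cup products}

A pair of partitions is \emph{connected} if their finest common coarsening $P\vee Q$ has one block. Let $X=\bigoplus_{j\geq1}\Gamma(M)_j\otimes\Gamma(M')_j$. Iterating the coproduct and discarding terms outside $X^{\otimes r}$ defines chain maps $\Delta_r:X\to\Gamma^r(X)$.

\begin{proposition}\label{P:exp}
Let $f$ consist of classes on symmetric groups and $g$ of classes on alternating groups. Suppose that in every weight there are chain maps $\mu,\mu',\mu_\pm$ with
\begin{equation}\label{E:connected}
\sum f_Pf_Q=f\circ\mu,\qquad \sum f_Pg_Q=g\circ\mu',\qquad \sum g_Pg_Q=g\circ\mu_\pm.
\end{equation}
Here the sums are over connected pairs, and all oriented partitions induce the standard orientation, except that for $\mu_-$ the partition $Q$ induces the opposite one. Then
\begin{gather*}
\Phi_f\cdot\Phi_f=\Phi_f\circ\sum_r\mu^{\otimes r}\Delta_r,\qquad
\Phi_f|_{\alt_n}\cdot\Phi^\alt_g=\Phi^\alt_g\circ\sum_r\mu'^{\otimes r}\Delta_r,\\
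\Phi^\alt_g\cdot\Phi^\alt_g=\Phi^\alt_g\circ\sum_r\ \sum_{\epsilon_1\cdots\epsilon_r=+}(\mu_{\epsilon_1}\otimes\cdots\otimes\mu_{\epsilon_r})\Delta_r.
\end{gather*}
\end{proposition}

\begin{proof}
Each product is a sum over all pairs $(P,Q)$. Sum first over the pairs with a given $P\vee Q$, which amounts to choosing a connected pair on each of its blocks. The result is the tensor product of the connected sums, composed with $\Delta_r$. In the second case we orient the blocks of $P\vee Q$ using $Q$. In the third we orient them using $P$, and then $Q$ must disagree with $P$ on an even number of them.
\end{proof}

\section{Input from mod-two cohomology}\label{S:input}

Let $V_k=\F_2^k$ act on itself, ordered lexicographically. A maximal elementary abelian two-subgroup of $\si_n$ is a product of such groups, one for each orbit. A maximal one of $\alt_n$ is the even part of such a product in which the number of factors $V_1$ is not two.

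The Dickson algebra is $D_k=H^*(V_k)^{GL_k(\F_2)}=\F_2[d_1,\dots,d_k]$, where $d_i$ has degree $2^k-2^{k-i}$ and $d_k$ is the product of the non-zero linear forms. Restriction to a hyperplane sends $d_k$ to zero and every other $d_i$ to $d_i^2$. For $k\geq2$ we have $\sq d_{k-1}=d_k$, and $\sq$ kills the other generators. We collect the known results which we use.

\begin{theorem}\label{T:input}
\begin{enumerate}
\item Elementary abelian subgroups detect $H^*(\si_n)$ \cite{Qu} and $H^*(\alt_n)$ \cite[Section 7]{GS}.
\item The image of $H^*(\si_{2^k})$ in $H^*(V_k)$ is $D_k$. Each $z\in d_kD_k$ is the restriction of a unique class, also denoted $z$, which vanishes on intransitive subgroups \cite{GSS}.
\item Let $y_z\in H_*(\si_{2^k})$ restrict a class to $V_k$ and take the coefficient of the monomial $z$. Then $\bigoplus_nH_*(\si_n)$ is polynomial on the generator of $H_0(\si_1)$ and the $y_z$ with $z\in d_kD_k$, $k\geq1$ \cite{Nak, GSS}.
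\item Let $R=H^*(\si_n)$ and let $e\in R$ be the sign character. Restriction and transfer form an exact sequence $0\to R/e\to H^*(\alt_n)\to J\to0$. Here $J$ is the annihilator of $e$, and is also the kernel of restriction to $\si_2\times\si_{n-2}$ \cite[Section 3]{GS}.
\item Write $a,c$ for $d_1,d_2\in D_2$. Then $H^*(\alt_4)=H^*(V_2)^{C_3}=D_2\oplus D_2b$, with $\tau b=b+c$, $b^2=bc+c^2+a^3$ and $\sq b=a^2$ \cite[III.1]{AM}.
\item Let $m\geq2$ be a power of two. In positive degrees, the integral cohomology of the dihedral group of order $4m$ consists of copies of $\Z/2$ and one $\Z/2m$ in each degree divisible by four \cite{Han}.
\end{enumerate}
\end{theorem}

We need one observation on orientations. If $U\subsetneq V_k$ has dimension at least two, then translating either orientation of $U$ to its cosets induces the standard orientation of $V_k$. Indeed, the number of cosets is even, and $GL_k(\F_2)$ acts by even permutations for $k\geq3$.

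The next lemma concerns charged classes found in \cite{GS}. We construct them directly, because we need them to vanish on all intransitive subgroups.

\begin{lemma}\label{L:charged}
For $k\geq3$ and $z\in d_kD_k$ there is a unique $z^+\in H^*(\alt_{2^k})$ which vanishes on intransitive subgroups and has $z^+|_{V_k}=z$ and $(\tau z^+)|_{V_k}=0$.
\end{lemma}

\begin{proof}
Uniqueness follows from detection. Multiplying by restricted classes, it suffices to treat $z=d_k$. Let $n=2^k$. Starting from $d_2^+=b$, let $d_k^+$ be the transfer from $\alt_{n/2}\wr C_2$ of $t\cdot\Nm(d_{k-1}^+)$, where $t$ is the projection to $C_2$. This is a sum over oriented bisections. On $V_k$ each hyperplane $U=\ker t$, with its two orientations, contributes $t\,\Nm_U^{V_k}(d_{k-1})=d_k$. The number of hyperplanes is odd. By the observation above nothing contributes to $(\tau d_k^+)|_{V_k}$.

Every intransitive two-subgroup is conjugate into $(\si_{n/2}\times\si_{n/2})\cap\alt_n$. On this group a term vanishes unless its stabilizer exchanges the two blocks, and then each block meets each half in $n/4$ points. For $k\geq4$ such a term vanishes by induction. For $k=3$ its stabilizer projects isomorphically to a dihedral group of order eight in each $\si_4$. It is thus a retract of index four in the even part of the product of these two groups, and the transfer vanishes mod two.
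\end{proof}

\section{Generators, neutral and charged}\label{S:generators}

\subsection{The generating complexes}

Call a monomial $d_1^{\alpha_1}\cdots d_k^{\alpha_k}\in D_k$ \emph{exceptional} if $k\geq2$, $\alpha_k=1$ and $\alpha_{k-1}$ is even. The other monomials in $d_kD_k$ are matched in pairs by $\sq$.

\begin{definition}
Let $N$ have a generator $\iota$ of weight one and degree zero. In weight $2^k$, $k\geq1$, let it have the non-exceptional monomials $z\in d_kD_k$ as a basis, with $\delta z=2\sq z$. In weight two write $v_j=d_1^{2j-1}$ and $\eta_j=d_1^{2j}$. Let $N'$ be the part of weight at least four.

Since $N_{2^k}$ is elementary for $k\geq1$, there are unique classes $f$ on symmetric groups with $f(\iota)=1$ and $\bar f(z)=z$.
\end{definition}

\begin{definition}
Let $Y=\bigoplus_{j\geq1}\langle v_j,\eta_j\rangle^{\otimes2}$, in weight four, with $\tau$ acting by the signed interchange of factors. Set
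$$L=Y\oplus(\Z[C_2]\otimes N'),$$
where $C_2$ is generated by $\tau$. Write $z^+=1\otimes z$ and $z^-=\tau\otimes z$, and put
$$p_j=v_j\otimes\eta_j,\qquad w_j=p_j+\tau p_j,\qquad q_j=\eta_j\otimes\eta_j.$$
Superscripts $s$ and $a$ denote the subcomplexes on which $\tau$ acts by $1$ and by $-1$.
\end{definition}

The complex $L$ is elementary. The subcomplex $Y^s$ has basis $w_j,q_j$, with $\delta w_j=4q_j$. The subcomplex $Y^a$ has basis $v_j\otimes v_j$, $\tau p_j-p_j$, and is elementary with cohomology in odd degrees.

Let $\si_{2^k}$ act on $L_{2^k}$ through the sign homomorphism. We define morphisms $\tilde g:L_{2^k}\to\Z$ in its derived category, and let $g$ denote the resulting $L_{2^k}$-classes on $\alt_{2^k}$.
\begin{itemize}
\item On the induced summand it suffices to give an $N_{2^k}$-class on $\alt_{2^k}$. For $k\geq3$ let $\bar g(z^+)$ be the class of Lemma~\ref{L:charged}. For $k=2$ set $\bar g((a^{2i+1}c^j)^+)=a^{2i+1}c^{j-1}b$ and extend $\sq$-linearly.
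\item The Sylow subgroup $\mathcal D=\si_2\wr\si_2$ of $\si_4$ has a second wreath product decomposition, with base $V_2$ and with the sign as quotient map. Using it, the tensor square of $f$ is a morphism $Y\to\Z$ over $\mathcal D$. Let $\tilde g$ be its transfer to $\si_4$.
\end{itemize}

By Lemma~\ref{L:basic}(4), $f$ vanishes on intransitive subgroups, and so does $g$ in weights greater than four. In weight four we have the following instead.

\begin{lemma}\label{L:A4}
The class $g$ is an equivalence from $L_4$ to the reduced cochains of $\alt_4$.
\end{lemma}

\begin{proof}
The kernel of restriction from $H^*(\alt_4)$ to a subgroup of order two is the ideal $(c)$. The transfer from $V_2$ of a monomial involving both coordinates is not in this kernel. So modulo $c$, the map $\bar g$ sends $v_j\otimes v_j$, $p_j$, $q_j$ to $a^{2j-1}$, $a^{2j-2}b$, $a^{2j}$. Hence it sends $w_j$ to $a^{2j-2}c$ modulo $c^2$. It also sends $z^++z^-$ to $z$. Thus it maps the kernel and the image of $1+\tau$ isomorphically to $D_2^{>0}$ and $cD_2$. These are the kernel and image of $1+\tau$ on $\tilde H^*(\alt_4)$.
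\end{proof}

\subsection{Gluing the two families}

The classes on symmetric groups defined by $\tilde g|_{L^s}$ can be expressed through $f$, after a small enlargement. Let $\hat N$ be $N$ with further generators $s_j,s_j'$ for $j\geq1$, of weight four, where $s_j$ has degree $4j-2$ and $\delta s_j=2s_j'$. Extend $f$ to $\hat f$ by sending $s_j$, mod two, to $\tr_{\mathcal D}^{\si_4}(\chi^{2j-1})$. Here $\chi$ is the second Stiefel--Whitney class of the standard plane representation of $\mathcal D$. By \eqref{E:cartan}, $\Gamma(N)$ has an elementary complement in $\Gamma(\hat N)$.

\begin{lemma}\label{L:T}
We have $\tilde g|_{L^s}=\Phi_{\hat f}\circ T$, where $T:L^s\to\Gamma(\hat N)$ is given by
$$T(z^++z^-)=z,\qquad T(q_j)=\eta_j^{[2]},\qquad T(w_j)=v_j\odot\eta_j+s_j'.$$
\end{lemma}

\begin{proof}
On the elementary summand spanned by the $z^++z^-$ this says that $\tr\,\bar g(z^+)=z$, which holds by Theorem~\ref{T:input}.

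On $\langle w_j,q_j\rangle$ we must compare the tensor squares of $f$ for the two wreath product decompositions of $\mathcal D$. Both send $q_j$ to the $j$th power of the top Chern class of the complexified plane representation. So their difference is given by an integral class of degree $4j-1$ assigned to $w_j$. By Theorem~\ref{T:input}(6) this class is determined mod two. Each tensor square sends $w_j$, mod two, to $\chi^{2j-1}$ times the transfer of a coordinate function of its base. Restriction to the two bases shows that these two transfers add up to the first Stiefel--Whitney class. So the difference reduces to $\sq\chi^{2j-1}$, and equals $\beta\chi^{2j-1}$. Now transfer to $\si_4$.
\end{proof}

\begin{definition}
For $y\in\Gamma(L)_n$ set
$$y^\sharp=\tfrac12\big(T\,\Gamma(1+\tau)y,\ \Gamma(1-\tau)y\big)\ \in\ \big(\Gamma(\hat N)_n\oplus\Gamma(L^a)_n\big)\otimes\mathbb Q.$$
Let $\C_n$ be the complex spanned by $\Gamma(\hat N)_n$, $\Gamma(L^a)_n$ and all $y^\sharp$.
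\end{definition}

The restriction of $\tilde g$ to $L^a$ consists of classes on symmetric groups with sign coefficients. Summing over partitions gives a $\Gamma(L^a)_n$-class $\Phi^a$ on $\si_n$ with sign coefficients. Let $F\subset L$ be the graded module spanned by the $p_j$ and the $z^+$.

\begin{proposition}\label{P:Psi}
There is a $\C_n$-class $\Psi$ on $\alt_n$ which is the restriction of $\Phi_{\hat f}$ on $\Gamma(\hat N)_n$, is the restriction of $\Phi^a$ on $\Gamma(L^a)_n$, and whose composite with $\sharp$ is $\Phi_g^\alt$. Moreover $\sharp$ induces an isomorphism
$$\overline{\Gamma(F)}_n\cong\C_n/\big(\Gamma(\hat N)_n\oplus\Gamma(L^a)_n\big).$$
\end{proposition}

\begin{proof}
For $m\geq1$ let $\Gamma'^m(L)\subset L^{\otimes m}$ consist of the symmetric tensors fixed by applying $\tau$ to any two factors. It contains $\Gamma^m(L^s)\oplus\Gamma^m(L^a)$. For $y\in\Gamma^m(L)$ it also contains
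$$y'=\tfrac12\big(\Gamma(1+\tau)y+\Gamma(1-\tau)y\big),$$
which is the sum of the images of $y$ under all even patterns of $\tau$'s. As a graded $C_2$-module, $L$ is the sum of a trivial module, a sign module and $\Z[C_2]\otimes F$. In a summand of $L^{\otimes m}$ with a trivial factor, a tensor fixed by all even patterns lies in $(L^s)^{\otimes m}$. With a sign factor it lies in $(L^a)^{\otimes m}$. The remaining summand contributes a free $C_2$-module on the $y'$, with $y$ in a basis of $\Gamma^m(F)$. Thus the quotient of $\Gamma'^m(L)$ by $\Gamma^m(L^s)\oplus\Gamma^m(L^a)$ is $\overline{\Gamma^m(F)}$. It follows that $\C_n$ is the pushout of
$$\Gamma(\hat N)_n\xleftarrow{\ T\ }\Gamma(L^s)_n\subset\Gamma'(L)_n,$$
and that the last assertion holds.

Given an unoriented partition $P$, orient its blocks so as to induce the standard orientation, and form $\otimes\tilde g$. Its restriction to $\Gamma'(L)_n$ does not depend on this choice, and is a class on the stabilizer of $P$ in $\alt_n$. Summing over $P$ gives a $\Gamma'(L)_n$-class on $\alt_n$. On $\Gamma(L^a)$ it is the restriction of $\Phi^a$. Composed with $y\mapsto y'$ it is the sum over all choices of orientations, which is $\Phi^\alt_g$. On $\Gamma(L^s)$ it is the restriction of $\Phi_{\hat f}\circ T$, by Lemma~\ref{L:T} and Proposition~\ref{P:formal}(3). The inclusion above is split in each degree, so the pushout is a homotopy pushout and the two classes glue.
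\end{proof}

We fix such a $\Psi$. Its reduction $\bar\Psi:\bar\C_n\to H^*(\alt_n)$ is explicit, since Proposition~\ref{P:formal}(2) gives the restriction of each spanning element to each elementary abelian subgroup.

\section{Connected pairs of partitions}\label{S:connected}

We now verify the hypothesis of Proposition~\ref{P:exp} for the classes $f$ on $N$ and $g$ on $L$.

\begin{theorem}\label{T:connected}
In each weight $n$, the first connected sum in \eqref{E:connected} factors through the $N_n$-class $f$, and the others factor through the $L_n$-class $g$. In particular they vanish unless $n$ is a power of two.
\end{theorem}

Let $G$ be $\si_n$ for the first sum and $\alt_n$ for the others. Call a class on $G$ \emph{good} if it factors as claimed. The case of $\si_1$ is trivial. For $\si_2$ and $\alt_4$ every class vanishing on the trivial subgroup is good, by Lemma~\ref{L:A4} in the second case. So we assume that $n\geq3$ if $G=\si_n$, and that $n\geq8$ is divisible by four if $G=\alt_n$.

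Let $I\subset H^*(G)$ consist of the classes which vanish on the intransitive maximal elementary abelian subgroups, and are divisible by $d_k^2$ on the transitive ones. By detection and Lemma~\ref{L:charged}, $I$ lies in the image of $\bar f$ or $\bar g$. So by Lemma~\ref{L:basic}(3),
\begin{equation}\label{E:criterion}
\beta u \text{ is good whenever } u \text{ takes values in } I.
\end{equation}

We check divisibility as follows. Let $V\subset G$ be transitive and elementary abelian, identified with the set it permutes, and let $\lambda\neq0$ be a linear form on $V$. Let $\Theta\subset G$ be the copy of $\ker\lambda$ which fixes $\lambda^{-1}(0)$ pointwise and translates $\lambda^{-1}(1)$. It normalizes $V$ and acts on it by transvections.

\begin{lemma}\label{L:transvection}
For $u\in H^*(H)$, the class $\tr_H^G(u)|_V$ is a sum of restrictions $u_x$ of conjugates of $u$, indexed by $x\in(G/H)^V$. If $\lambda^i$ divides $u_x$ and the $\Theta$-orbit of $x$ has $2^j$ elements, then $\lambda^{i+j}$ divides the sum over that orbit.
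\end{lemma}

\begin{proof}
The first claim is the double coset formula. The sum over the orbit is $(1+\sigma_1)\cdots(1+\sigma_j)u_x$, where the $\sigma$'s generate a complement to the stabilizer of $x$. Each of them fixes $\lambda$ and acts trivially modulo $\lambda$.
\end{proof}

Call a block \emph{regular} unless it is an oriented block of size four. Write $\phi_P$ for $f_P$ or $g_P$. By Proposition~\ref{P:formal}(1), $\phi_P$ vanishes on any group in which the stabilizer of a regular block is intransitive on that block.

\subsection{Regular blocks}

\begin{lemma}\label{L:oneblock}
The sum of the terms in which $P$ or $Q$ has only one block is good.
\end{lemma}

\begin{proof}
Here $n=2^k$, and this sum is defined on an elementary summand of the source. So by Lemma~\ref{L:basic}(4) it suffices to show that its mod-two values lie in the image of $\bar f$ or $\bar g$. They vanish on intransitive subgroups. On a transitive elementary abelian subgroup they are sums of products $zz'$, with $z\in d_kD_k$ a non-exceptional monomial and $z'\in D_k$.

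If both partitions have one block then $d_k$ divides $z'$. Otherwise $z'$ is a sum of norms of even-degree classes from proper subspaces. Then it has even degree and is killed by $\sq$, so all of its monomials have $\alpha_{k-1}$ and $\alpha_k$ even. In both cases $zz'$ involves no exceptional monomials.
\end{proof}

From now on both partitions have at least two blocks. The contribution of the orbit of $(P,Q)$ is a unit multiple of $\tr_H^G(\phi_P\phi_Q)$, where $H$ is a Sylow two-subgroup of its stabilizer.

\begin{lemma}\label{L:regular}
If all blocks of $P$, or all blocks of $Q$, are regular then this contribution is good.
\end{lemma}

\begin{proof}
Say those of $P$ are regular. A subgroup of $H$ which is intransitive on the blocks of $Q$ preserves a proper non-empty union of them. By connectedness this union cuts a block of $P$, so $\phi_P$ vanishes on the subgroup. We may therefore assume $H$ is transitive on the blocks of $Q$. Choose $0\neq t\in H^1(H)$ vanishing on the stabilizer of one of them. Then $\ker t$ is intransitive on them, so $\phi_P=\beta u'$ with $tu'=\bar\phi_P$. The contribution is $\beta u$ with $u=\tr_H^G(u'\bar\phi_Q)$. We show that $u$ takes values in $I$.

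\emph{Intransitive subgroups.} It suffices to show that $\bar\phi_Q|_E=0$ for each intransitive maximal elementary abelian subgroup $E$ of $G$ contained in $H$. Suppose not.

We claim $E$ is the product of its images on its orbits. This is clear for $\si_n$. For $\alt_n$ it can fail only if $E$ has orbits of size two, and then it has at least four. A block of $Q$ meeting such an orbit has intransitive stabilizer, so it has size four. Its stabilizer must act on it non-trivially, hence freely. So the block contains the orbit and is $E$-invariant. It is then the union of two orbits of size two. But some element of $E$ acts on this union as a transposition, reversing its orientation. This proves the claim, and shows that for $\alt_n$ all orbits have size at least four.

A block meeting two orbits is now a union of orbits, since each factor of $E$ fixes one of its points. Such a block of $Q$ would be regular with intransitive stabilizer. So each block of $Q$ lies in an orbit. By connectedness some block of $P$ meets two orbits. It is then a union of blocks of $Q$, hence the whole set, which is a contradiction.

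\emph{Transitive subgroups.} We apply Lemma~\ref{L:transvection} to each $\lambda$. After conjugating, consider the term for which $V\subset H$. Then $P$ and $Q$ consist of the cosets of proper subspaces $U$ and $U'$ with $U+U'=V$. We have $t|_V\neq0$, and the term is $\bar\phi_P\bar\phi_Q/t$. The form $\lambda$ is non-zero on $U$ or on $U'$.

Suppose it is non-zero on a regular one, of dimension $j$. The corresponding factor is a norm of a class of even degree in $d_jD_j$. Such a class is divisible by $d_j^2$, so its norm is divisible by $\lambda^2$ and the term is divisible by $\lambda$. Also $\Theta$ does not preserve this subspace, so the orbit has at least two elements.

Otherwise $\lambda$ is non-zero on an oriented $U'$ of order four. The only non-trivial element of $\Theta$ preserving $U'$ acts on it as a transposition. So the orbit has $n/2\geq4$ elements.

In both cases $\lambda^2$ divides the sum over the orbit. Thus $d_k^2$ divides $u|_V$.
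\end{proof}

\subsection{Blocks of size four}

It remains to treat pairs of oriented partitions which both have blocks of size four.

\begin{lemma}\label{L:mixed}
Fix such a pair, and suppose that it also has a larger block. Then the sum over the allowed orientations of its blocks contributes zero.
\end{lemma}

\begin{proof}
Let ${\rm Or}(B)$ be the set of orientations of $B$. Summing $g_P$ over orientations amounts to tensoring the morphisms $L_{|B|}\to\Z[{\rm Or}(B)]$ adjoint to $g$, concatenating orientations and taking a component. The same holds for $Q$. Let $K$ be a Sylow two-subgroup of the stabilizer of the unoriented pair. It is intransitive, because one partition has blocks of different sizes.

We may assume each block of size greater than four lies in an orbit of $K$, as otherwise the class vanishes. Let $O$ be an orbit containing such a block. By connectedness $O$ cuts a block $B$, which has size four. The stabilizer of $B$ acts on it through a conjugate of $\si_2\times\si_2$. So $|B\cap O|\leq2$, and the number $j$ of blocks in the $K$-orbit of $B$ is a power of two with $j\geq4$.

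The even part of $\si_2\times\si_2$ is a retract of it, so every class on the even part extends. Hence over $\si_2\times\si_2$ the morphism $L_4\to\Z[{\rm Or}(B)]$ factors through $1+\tau:\Z\to\Z[{\rm Or}(B)]$. The concatenation of $j$ copies of $1+\tau$ is $2^{j-1}(1+\tau)$. So the factor belonging to the orbit of $B$ is divisible by $2^{j-1}$. Its source is $\Gamma^j(L_4)$, which is annihilated by $2j$, and $2j$ divides $2^{j-1}$.
\end{proof}

One family of stabilizers requires a geometric argument.

\begin{lemma}\label{L:dihedral}
Let $H\subset\alt_n$ be a dihedral two-group of order $n=4m\geq8$ acting regularly. A class on $H$ which vanishes on the trivial subgroup is the sum of a class killed by two and a class whose transfer to $\alt_n$ is zero.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\pi i/m}$, and identify the $n$ points with the points $(\zeta^j,0)$ and $(0,\zeta^j)$ of $S^3\subset\mathbb C^2$. We may take $H$ to be generated by $\rho={\rm diag}(\zeta,\zeta^{-1})$ and the interchange $\sigma$ of coordinates. Let $W\subset O(4)$ be the group of isometries which permute these points evenly. Then $H\subset W\subset\alt_n$, and $W$ has order $n^2$. Let $\varepsilon\in H^4(W;\Z^{\det})$ be the Euler class.

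The $H$-orbit of $x=(1,1)/\sqrt2$ has $2m$ points. By the Gysin sequence, its Poincar\'e dual in $H^3_H(S^3;\Z/2m)$ is pulled back from some $\nu\in H^3(H;\Z/2m)$. On $\langle\rho\rangle$ this is the class of a point in a lens space. So for $k\geq1$ the class $\nu\varepsilon^{k-1}$ restricts to a generator of $H^{4k-1}(\langle\rho\rangle;\Z/2m)$. By Theorem~\ref{T:input}(6), the maps from $\Z\xrightarrow{2m}\Z$ defined by these classes split off from the reduced cochains of $H$, with elementary complement. It thus suffices to show that $\tr_H^W\nu=0$ with coefficients in both $\Z/2m$ and $(\Z/2m)^{\det}$. Since $S^3$ is two-connected, we may check this in $H^3_W(S^3)$.

For an orientation-preserving subgroup $K\subset W$ fixing a point $y$, let $[K,y]$ be the transfer to $W$ of the $K$-equivariant class of $y$. Complex conjugation $\kappa$ lies in $W$, preserves orientation, and fixes an arc from $x$ to $x_0=(1,0)$. So the class in question is
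$$[\langle\sigma\rangle,x]=2[\langle\sigma,\kappa\rangle,x]=[\langle\kappa\rangle,x]=[\langle\kappa\rangle,x_0].$$
The class of $x_0$ extends, with coefficients twisted by $\det$, to its stabilizer $W_0$, which has order $4m$. With twisted coefficients, transfer from $\langle\kappa\rangle$ to $W_0$ therefore multiplies it by $2m$, giving zero. With untwisted coefficients, transfer multiplies it by an element of $H^0(W_0;\Z^{\det})$. That group is zero, because $W_0$ contains the orientation-reversing map $(z_1,z_2)\mapsto(\overline{z_1},\zeta z_2)$.
\end{proof}

\begin{lemma}\label{L:free}
If all blocks are oriented of size four, the contribution of $(P,Q)$ is good.
\end{lemma}

\begin{proof}
An element of $H$ fixing a point fixes both blocks through it pointwise. So by connectedness $H$ acts freely. We make two observations.

First, every mod-two transfer from $H$ lies in $I$. Indeed, intransitive maximal elementary abelian subgroups do not act freely, and $\Theta$ acts freely on $G/H$, so Lemma~\ref{L:transvection} applies with $j\geq2$. By \eqref{E:criterion}, any class on $H$ killed by two has good transfer.

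Second, let $K\subset H$ be intransitive, and let $\psi$ be a class on $K$ vanishing on the trivial subgroup, so that $|K|\psi=0$. We claim $\tr_K^G\psi=0$. Let $K\times K$ act with its first factor on one orbit and its second on the others, and let $K'$ be its even part. The diagonal $K$ is a retract of $K'$, so $\tr_K^{K'}\psi$ is $[K':K]$ times the pullback of $\psi$. If $K$ is not cyclic, this index is $|K|$ and we are done. If $K$ is cyclic and non-trivial the index is $|K|/2$, so $\tr_K^{K'}\psi$ is a Bockstein. Here $K'$ has rank at most two, while maximal elementary abelian subgroups of $G$ have rank at least three. So mod-two transfer from $K'$ to $G$ vanishes by detection, which proves the claim.

We may thus assume $H$ acts regularly. The stabilizers $U$ and $U'$ of the two blocks through a point are then four-groups, and by connectedness they generate $H$.

Suppose $U$ embeds in the Frattini quotient of $H$. Choose characters $t_1,t_2$ of $H$ which restrict to a basis of $H^1(U)$. By Lemma~\ref{L:basic}(4) we can write $g|_U=g_1+g_2$, with $g_i$ vanishing on $U\cap\ker t_i$. Expanding, $g_P$ is $(g_1)_P+(g_2)_P$ plus transfers from proper subgroups of $H$. After multiplying by $g_Q$, these last terms contribute zero by the second observation. The class $(g_i)_P$ vanishes on $\ker t_i$, so it is killed by two and the first observation applies. The same argument works if $U'$ embeds.

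If neither embeds, the Frattini quotient is generated by the images of two involutions. Then $H$ is dihedral, and we apply Lemma~\ref{L:dihedral} and the first observation.
\end{proof}

Lemmas~\ref{L:oneblock}, \ref{L:regular}, \ref{L:mixed} and~\ref{L:free} cover all connected pairs, and so prove Theorem~\ref{T:connected}.

\subsection{Formulae for the connected sums}

The complexes $N_{2^k}$, for $k\geq1$, and $L_{2^k}$ are elementary. By Lemma~\ref{L:basic}(4), any chain maps $\mu,\mu',\mu_\pm$ with the correct reductions therefore satisfy \eqref{E:connected}. In weight one $\mu(\iota\otimes\iota)=\iota$. We now find the reductions.

\begin{definition}
Let $U\subset V=V_k$ have index $m$. For $\xi$ in the monomial basis of $\Gamma(N)_{2^k}$ set $\xi_U=\Nm_U^V(z)$ if $\xi=z^{[m]}$, reading $\iota$ as $1$. For $\xi$ in the monomial basis of $\Gamma(L)_{2^k}$ set
\begin{align*}
\xi_V^+&=\bar g(\xi)|_V,\quad \xi_V^-=\bar g(\tau\xi)|_V&&\text{if }\xi\in L_{2^k},\\
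\xi_U^+&=\Nm_U^V\big(\bar g(z+\tau z)|_U\big)&&\text{if }\xi=z^{[m]}\text{ and }m>1.
\end{align*}
In all other cases let $\xi_U$ and $\xi_U^\pm$ be zero, and extend linearly.
\end{definition}

An element $\xi$ of $\bar N_{2^k}$ is determined by $\xi_V$, and one of $\bar L_{2^k}$ by $\xi_V^+$ and $\xi_V^-$. The $V$-invariant connected pairs are given by the cosets of subspaces $U,U'$ with $U+U'=V$. So Proposition~\ref{P:formal}(2) and the observation on orientations in Section~\ref{S:input} give, for signs $\sigma$ and $\epsilon$,
\begin{equation}\label{E:mu}
\begin{gathered}
\bar\mu(\xi\otimes\xi')_V=\sum_{U+U'=V}\xi_U\,\xi'_{U'},\qquad
\bar\mu'(\xi\otimes\xi')^\sigma_V=\sum_{U+U'=V}\xi_U\,\xi'^{\,\sigma}_{U'},\\
\bar\mu_\epsilon(\xi\otimes\xi')^\sigma_V=\sum_{U+U'=V}\xi^\sigma_U\,\xi'^{\,\sigma\epsilon}_{U'}.
\end{gathered}
\end{equation}

\section{Presentation of the integral cohomology of alternating groups}\label{S:main}

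\begin{theorem}\label{T:main}
Let $n\geq2$ be even. The $\Z$-module $H^*(\alt_n;\Z)$ is generated by classes $[x]=\Psi(x)$ for $x\in H^*(\C_n)$ and $\beta u$ for $u\in H^*(\alt_n)$. Besides linearity in $x$ and $u$, a complete set of relations is
\begin{equation}\label{R:additive}
\beta(\sq u)=0,\qquad \beta(\bar\Psi x)=[\delta x/2]\quad\text{for }x\in\C_n.
\end{equation}
It is spanned by the $\beta u$ together with the $[x]$ and $[y^\sharp]$, for cocycles $x\in\Gamma(N)_n$ and $y\in\Gamma(L)_n$. Products with Bocksteins are
\begin{equation}\label{R:bock}
\beta u\cdot\beta u'=\beta(u\,\sq u'),\qquad\beta u\cdot[x]=\beta(u\,\bar\Psi x)\quad\text{for }x\in H^*(\C_n).
\end{equation}
The remaining products of spanning classes are
\begin{align}
[x]\cdot[x']&=\Big[\sum_r\mu^{\otimes r}\Delta_r(x\otimes x')\Big],\label{R:nn}\\
[x]\cdot[y^\sharp]&=\Big[\sum_r\big(\mu'^{\otimes r}\Delta_r(x\otimes y)\big)^\sharp\Big],\label{R:nc}\\
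[y^\sharp]\cdot[y'^\sharp]&=\Big[\sum_r\ \sum_{\epsilon_1\cdots\epsilon_r=+}\big((\mu_{\epsilon_1}\otimes\cdots\otimes\mu_{\epsilon_r})\Delta_r(y\otimes y')\big)^\sharp\Big].\label{R:cc}
\end{align}
Here $\mu(\iota\otimes\iota)=\iota$, and in higher weights $\mu,\mu',\mu_\pm$ are any chain maps lifting \eqref{E:mu}.
\end{theorem}

Since $\C_n$ has finite rank in each degree, rewriting a class in terms of the spanning classes, or deciding whether it vanishes, is a finite problem in linear algebra.

Relations \eqref{R:bock} are standard. Relations \eqref{R:nn}--\eqref{R:cc} follow from Proposition~\ref{P:exp}, Theorem~\ref{T:connected} and Proposition~\ref{P:Psi}. We turn to the additive statements.

\subsection{The second page of the Bockstein spectral sequence}

Give $R=H^*(\si_n)$ and its ideal $J$ the differential $\sq$. Let $R^-$ be $R$ with the differential $\sq+e$, which is the Bockstein for sign coefficients. The maps $\Gamma(1\pm\tau)$ embed $\overline{\Gamma(F)}$ as a subcomplex of both $\overline{\Gamma(L^s)}$ and $\overline{\Gamma(L^a)}$, inducing the same differential.

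\begin{lemma}\label{L:three}
The sums over partitions induce quasi-isomorphisms
$$\overline{\Gamma(\hat N)}_n\to R,\qquad\overline{\Gamma(L^a)}_n\to R^-,\qquad\overline{\Gamma(F)}_n\to J.$$
\end{lemma}

The first two cases are a form of May's calculation of the Bockstein spectral sequence for extended powers \cite[I.4]{CLM}.

\begin{proof}
By \eqref{E:cartan} we may replace $\hat N$ by $N$ and $L^a$ by $N'$. By the proof of Lemma~\ref{L:A4}, $\bar F$ is identified with $\bar N'$ enlarged by the exceptional monomials of weight four. In each case the classes on the blocks then vanish mod two on intransitive subgroups. So after summing over even $n$ the maps preserve coproducts, and the third lands in $J$.

We dualize. The dual of $R$ or $R^-$ is polynomial on the $y_z$ of Theorem~\ref{T:input}(3) and the generator of $H_0(\si_2)$. The dual of $J$ is the quotient by the generators of weight two. In each case the differential $\partial$ is a derivation. Restriction to the diagonal of $V_k\times V_k$, which is a hyperplane of $V_{k+1}$, shows that $y_z^2$ is the functional of weight $2^{k+1}$ which has the same exponents as $z$ and $\alpha_{k+1}=0$.

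So a generator $y$ of odd degree, with exponents $(\alpha_1,\dots,\alpha_k)$, has a \emph{successor} $y'$ with exponents $(\alpha_1,\dots,\alpha_k-1,1)$ and $\partial y'=y^2$. Successors again have odd degree. They are exactly the exceptional generators, except that for $J$ those of weight four are cycles and are not successors. The generators which are not successors span a subcomplex.

If the square $y^2$ is not a zero divisor in a differential algebra $A$, then $A[y']\to(A/y^2)[y'^2]$ is a quasi-isomorphism. Applying this repeatedly, we may divide out all successors and all squares of odd generators without changing homology. For $R^-$ the generators $x_i$ of weight two satisfy $\partial x_{2j+1}=x_{2j}$. They now form an acyclic Koszul complex, and we divide them out as well. The three quotients are the duals of $\overline{\Gamma(N)}$, $\overline{\Gamma(N')}$ and $\overline{\Gamma(F)}$ in even weights.

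By Proposition~\ref{P:formal}(2), the dual of the sum over partitions kills the generators we divided out. It sends each other generator to itself plus powers of even generators of smaller weight. So it is the quotient map followed by an automorphism.
\end{proof}

\begin{proposition}\label{P:E2}
The map $\bar\Psi:\bar\C_n\to H^*(\alt_n)$ is an isomorphism on $\sq$-cohomology.
\end{proposition}

\begin{proof}
Reducing the last assertion of Proposition~\ref{P:Psi} mod two gives an exact sequence
$$0\to\big(\overline{\Gamma(\hat N)}_n\oplus\overline{\Gamma(L^a)}_n\big)/\overline{\Gamma(F)}_n\to\bar\C_n\to\overline{\Gamma(F)}_n\to0,$$
where on the left $\overline{\Gamma(F)}_n$ is embedded by $y\mapsto2y^\sharp$. The map $\bar\Psi$ carries this to the Gysin sequence of Theorem~\ref{T:input}(4). On the right it is the third quasi-isomorphism of Lemma~\ref{L:three}, by Proposition~\ref{P:formal}(4). On the left it is a map to $(R\oplus R^-)/J$, where $J$ is embedded diagonally, followed by the sum map to $R/e$. The first of these is a quasi-isomorphism by Lemma~\ref{L:three}.

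The sum map is surjective, so it remains to contract its kernel. If $r+r'=ez$, send $(r,r')$ to $h(r,r')=(z,z)$, which is well defined modulo $J$. The differential of $(z,z)$ is $(\sq z,\sq z+ez)$. Applying $h$ to the differential of $(r,r')$ gives $(\sq z+r,\sq z+r)$. These add up to $(r,r')$.
\end{proof}

\subsection{Completeness of relations}\label{S:complete}

Replace the cochains of $\alt_n$ by an equivalent complex $C$ with differential divisible by two, and represent $\Psi$ by a chain map. Let $Z$ and $B$ denote cocycles and coboundaries for $\delta/2$. Then $H^*(C)=Z_C/2B_C$ and $\beta$ is induced by $\delta/2$. The kernel of $\beta$ is the reduction of $Z_C$.

By Proposition~\ref{P:E2} and Nakayama's lemma, $\Psi$ is a quasi-isomorphism for the differentials $\delta/2$. Hence $Z_C=\Psi Z_\C+B_C$, so the stated classes generate. Relations \eqref{R:additive} clearly hold.

Suppose $[x]+\beta u=0$. Then $\Psi x\in B_C$, so $x=\delta x'/2$ for some $x'\in\C_n$. Now $\beta(u+\bar\Psi x')=0$, so $u+\bar\Psi x'=\bar\Psi z+\sq u'$ for some $z\in Z_\C$ and some $u'$. Thus the given relation is the sum of the relations \eqref{R:additive} for $u'$ and for $x'+z$.

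\subsection{Spanning classes}

Define $\C^0$ in the same way as $\C$, but with $\Gamma(\iota)\otimes\Gamma(L^s)$ in place of $\Gamma(\hat N)$. Modulo the $s_j$ and $s_j'$, the map $T$ carries $\Gamma^m\langle w_j,q_j\rangle$ isomorphically to $\Gamma^{2m}\langle v_j,\eta_j\rangle$, because $(2m)!/2^mm!$ is odd. The odd divided powers of $\langle v_j,\eta_j\rangle$ are elementary. So $T$ induces an isomorphism on $\sq$-cohomology from $\C^0$ to $\C$. In positive weights
$$\C^0=\Big(\Z[C_2]\ \oplus\ \Gamma^{>0}(\iota)\otimes\Gamma(Y^s)\ \oplus\ \bigoplus_{m\geq1}\Gamma'^m(Y)\Big)\otimes\Gamma(N'),$$
where $\Gamma'^m$ is as in the proof of Proposition~\ref{P:Psi}.

Let $\Lambda^m$ be the span of the products of $m$ distinct $w_j$. The map $\delta/4$ embeds it as a direct summand in the span of the monomials with exactly one $q_j$. So there is a splitting of complexes
$$\Gamma^m(Y^s)=(\Lambda^m\xrightarrow{\ 4\ }\Lambda^m)\oplus K^m.$$
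The subcomplex $\Gamma^m(Y^a)$ of $\Gamma'^m(Y)$ is elementary, and the quotient by it is
$$\Gamma^m(Y^s)+\tfrac12\Lambda^m\ \cong\ (\Lambda^m\xrightarrow{\ 2\ }\Lambda^m)\oplus K^m.$$
Together with Proposition~\ref{P:E2} this proves the following.

\begin{proposition}\label{P:small}
The part of weight $n$ of
$$\mathcal B=\Big(\Z[C_2]\ \oplus\ \Gamma^{>0}(\iota)\otimes\Gamma(Y^s)\ \oplus\ \bigoplus_{m\geq1}K^m\Big)\otimes\Gamma(N')$$
maps to the cochains of $\alt_n$ by an isomorphism on $\sq$-cohomology.
\end{proposition}

As in Section~\ref{S:complete}, the cocycles of $\mathcal B_n$ and the Bocksteins therefore span $H^*(\alt_n;\Z)$. Using the basis $1$, $1+\tau$ of $\Z[C_2]$, we see that $\mathcal B_n$ is the direct sum of a subcomplex of $\Gamma(L)_n$, embedded by $\sharp$, and a complex mapping to $\Gamma(\hat N)_n$. Cocycles in the elementary complement of $\Gamma(N)_n$ give Bocksteins. This completes the proof of Theorem~\ref{T:main}.

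\section{Torsion, and the example of $\alt_8$}\label{S:torsion}

For a monomial $z\in d_kD_k$ put $X_z=t^{|z|}x^{2^k}$. Call $z$ \emph{even} if $\alpha_k$ is even and, when $k\geq2$, so is $\alpha_{k-1}$. For $r\geq2$ put
$$E_r(z)=\frac{1+t^{-1}X_z^{2^{r-1}}}{1-X_z^{2^{r-1}}},\qquad
\kappa_2=(1+t)\Big(\prod_{j\geq1}(1+t^{4j-1}x^4)-1\Big),$$
and let $\kappa_r=0$ for $r>2$. With $z$ ranging over monomials in $d_kD_k$, define
\begin{align*}
P_1&=\Big(1+t+(1-t)\prod_{j\geq0}\frac1{1-t^jx^2}\Big)\prod_{k\geq2}\ \prod_{z}\frac1{1-X_z},\\
P_r&=\Big(1-\kappa_r+\frac1{1-x^2}\prod_{j\geq1}E_r(\eta_j)\Big)\prod_{k\geq2}\ \prod_{z\text{ even}}E_r(z)\qquad(r\geq2).
\end{align*}

\begin{theorem}\label{T:torsion}
For even $n\geq2$ and $r\geq1$, the number of summands $\Z/2^r$ in $H^i(\alt_n;\Z)$ is the coefficient of $t^ix^n$ in $\frac{t}{1+t}(P_r-P_{r+1})$.
\end{theorem}

\begin{proof}
It suffices to show that the coefficient of $x^n$ in $P_r$ is the Poincar\'e series of the $r$th page of the Bockstein spectral sequence. By the Gysin sequence, the series of the first page is $1-t$ times that of $R$ plus $1+t$ times that of $J$. This is $P_1$ by Theorem~\ref{T:input}(3).

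Later pages are those of $\mathcal B$, by Proposition~\ref{P:small}. The even monomials are the basis cocycles of $N$ of positive even degree. By \eqref{E:cartan} each contributes a factor $E_r(z)$ to a divided power complex, and the other two-term summands contribute $1$. Likewise $\Gamma(Y^s)$ contributes $\prod_jE_r(\eta_j)$. Finally, the first tensor factor of $\mathcal B$ is obtained from $\Z\oplus\Gamma(\iota)\otimes\Gamma(Y^s)$ by removing the complexes $\Lambda^m\xrightarrow{4}\Lambda^m$, which account for $\kappa_r$.
\end{proof}

In $\mathcal B$, summands of order $2^r$ occur exactly in the even weights $n\geq2^r$ when $r\geq3$, and in those with $n\geq6$ when $r=2$.

\begin{corollary}
For $n\geq6$ the exponent of $H^{>0}(\alt_n;\Z)$ is the largest power of two not exceeding $n$.
\end{corollary}

For $\alt_8$ there is one summand $\Z/8$ in each positive degree divisible by eight. The summands $\Z/4$ are counted by
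$$\frac{t^4}{1-t^4}+\frac{t^{12}}{(1-t^4)(1-t^8)}+\frac{2t^{12}}{(1-t^8)(1-t^{12})}.$$

We finish with a cup product on this group. Let $\zeta_j=(c^{2j})^+\in L_4$, and let $\theta_j=[(\zeta_j^{[2]})^\sharp]$, a class of degree $12j$ and order four. We have $\bar g(\zeta_j)=c^{2j-2}(cb+a^3)$ and $\bar g(q_3)=a^6+c^4$. So we may take
$$\mu_+(\zeta_1\otimes\zeta_1)=\zeta_2+q_3,\qquad\mu_-(\zeta_1\otimes\zeta_1)=q_3.$$
The term of weight eight in $\theta_1^2$ vanishes, since the sum \eqref{E:mu} cancels under exchange of $U$ and $U'$. As $(q_3^{[2]})^\sharp=6\eta_3^{[4]}$ and $[\eta_3^{[4]}]$ has order eight, Relation \eqref{R:cc} gives
$$\theta_1^2=\big[\big((\zeta_2+q_3)^{[2]}+q_3^{[2]}\big)^\sharp\big]=\theta_2+[c^4\odot\eta_3^{[2]}]+4[\eta_3^{[4]}].$$
The last term is non-zero, though it vanishes mod two and on every elementary abelian subgroup.

\appendix
\section{Odd primes}

Now let $\Z$ denote the integers localized at an odd prime $p$, and replace two by $p$ in the definitions of complexes and elementary complexes. For $i=0,1,2$ let $\omega_i$ be the $n$th tensor power of $\Z$ placed in degree $i$, as an $\si_n$-module. For $n\geq2$,
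$$H^*(\alt_n;\Z)\cong H^*(\si_n;\omega_0)\oplus H^{*+n}(\si_n;\omega_1).$$
Up to the signs coming from regrading, products are induced by $\omega_i\otimes\omega_j\cong\omega_{i+j}$, and $\omega_2$ is a shift of $\omega_0$. Sums over partitions make sense with these coefficients.

By \cite[I.4]{CLM}, the coalgebra $\bigoplus_nH^*(\si_n;\omega_i/p)$ is dual to a free graded commutative algebra. The generators are one class of weight one, and Dyer--Lashof monomials of weights $p^k$ which the Bockstein matches in pairs. The primitives are thus the reduction of a complex $N^i$ which is elementary in weights greater than one. Their inclusion lifts to classes $f^i$ which vanish on intransitive subgroups, and we take $f^i$ to be the identity in weight one. The mod-$p$ products of these primitives are given in \cite{GuSS}.

\begin{proposition}
The map $\Phi_{f^i}:\Gamma(N^i)_n\to C^*(\si_n;\omega_i)$ is an equivalence. For $i,j\leq1$,
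$$\Phi_{f^i}\cdot\Phi_{f^j}=\Phi_{f^{i+j}}\circ\sum_r\mu^{\otimes r}\Delta_r.$$
Here $\mu$ is the evident isomorphism in weight one. In weight $p^k$ it is any chain map to $N^{i+j}$ whose reduction, restricted to $V=\F_p^k$, is $\sum\bar f^i_P\bar f^j_Q$. This sum of products of norms is over the partitions into cosets of subspaces $U,U'$ with $U+U'=V$.
\end{proposition}

\begin{proof}
Mod $p$, the dual of $\Phi_{f^i}$ is a map of free graded commutative algebras which is an isomorphism on indecomposables. So it is an isomorphism.

For the product we show that the connected sum factors through $f^{i+j}$. For $n>1$, the terms in which a partition has one block have elementary source and primitive values, so they factor. For the others we follow Lemma~\ref{L:regular}, with $H$ a Sylow $p$-subgroup. The class $f^i_P$ vanishes on a subgroup of index at most $p$, so it is a Bockstein $\beta u'$. The argument given there for intransitive subgroups shows that $u=\tr(u'\bar f^j_Q)$ vanishes on every intransitive elementary abelian group which is the product of its images on its orbits. These groups detect the cohomology of the Sylow subgroups of each $\si_m\times\si_{n-m}$ with $0<m<n$ \cite{Qu}. So $u$ has primitive values, and $\beta u$ factors.

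The same detection shows that primitives are determined by their restrictions to $V$. Lemma~\ref{L:basic}(4) and the proof of Proposition~\ref{P:exp} now give the formula.
\end{proof}

The integral cohomology of a finite group in positive degrees is the product of its primary components. So this proposition and Theorem~\ref{T:main} together determine the integral cohomology ring of every alternating group.

\end{document}
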